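\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bg}{\bm{g}}
\newcommand{\Exp}{\mathbb{E}}

\title{A polynomial-time $0.85$-approximation algorithm for MAX SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized polynomial-time $0.85$-approximation algorithm for weighted MAX SAT, with no restriction on the clause lengths. The best ratio proved before was $\frac56$. The new ratio also exceeds the ratio of $0.8434$ that Avidor, Berkovitch and Zwick conjectured for their algorithm in 2005. Together with a recent construction of Brakensiek, Huang, Potechin and Zwick, this places the integrality ratio of the basic SDP relaxation of MAX SAT between $0.85$ and $0.8734$.

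The algorithm uses a single Gaussian threshold rule. The main new ingredient is an upper bound on Gaussian orthant probabilities that handles all clause lengths $k\ge3$ at once.
\end{abstract}

\paragraph{\footnotesize Numerical evaluations and AI disclosure}
{\footnotesize This paper was written by an AI system. The proof uses finitely many values of elementary functions and of the normal distribution function. The resulting numbers appear in the text and in Tables~\ref{T-I}--\ref{T-moment}. They were computed by direct arithmetic and have not been checked by software.}

\section{Introduction}

In the MAX SAT problem we are given weighted disjunctions of literals, and we seek an assignment that satisfies as much weight as possible. H{\aa}stad~\cite{H01} proved that no ratio above $\frac78$ is achievable in polynomial time, unless $\mathsf P=\mathsf{NP}$. A ratio of $\frac78$ is achievable when no clause has more than three literals~\cite{KZ97,Z02}, and trivially when no clause has fewer than three. Brakensiek, Huang, Potechin and Zwick~\cite{BHPZ26} recently showed that the general problem is strictly harder: under the Unique Games Conjecture (UGC), a ratio of $0.8734$ is $\mathsf{NP}$-hard to obtain. (A proof of UGC has been announced~\cite{OAI}. Our results do not use it.)

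This leaves open how much is lost by mixing short and long clauses. The hardness result accounts for a loss of $0.0016$, while the best proved algorithm loses more than $0.04$. We show that the loss is at most $0.025$.

\subsection{Restricting the clause lengths}

Following \cite{BHPZ26}, MAX $K$-SAT is the restriction to clauses whose lengths lie in the set~$K$, and $\alpha_K$ is the integrality ratio of its basic SDP relaxation. By a theorem of Raghavendra~\cite{R08}, $\alpha_K$ is the approximation threshold of MAX $K$-SAT under UGC. (See \cite{BHPZ21} for unbounded lengths.)

\subsection{Earlier algorithms for MAX SAT}

Table~\ref{T-history} lists the main earlier results. The obstacle to further progress has been the analysis. The probability that an SDP rounding procedure violates a clause of length~$k$ is typically a $k$-dimensional Gaussian integral. It has to be bounded for every~$k$ and every feasible configuration of vectors. The ratio $0.8434$ of Avidor, Berkovitch and Zwick~\cite{ABZ05} rests on an unproved guess about the worst configurations. Deng~\cite{Deng26} recently obtained $\frac56$ by flipping bits after hyperplane rounding, so that pairwise probabilities suffice for the analysis. That proof uses about $150{,}000$ machine-checked certificates.

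\begin{table}[t]
\centering
\begin{tabular}{l@{\qquad}l}
\toprule
Reference & Ratio\\
\midrule
Yannakakis~\cite{Y94}, Goemans and Williamson~\cite{GW94} & $0.75$\\
Goemans and Williamson~\cite{GW95} & $0.7584$\\
Asano and Williamson~\cite{AW02} & $0.7846$\\
Avidor, Berkovitch and Zwick~\cite{ABZ05} & $0.7968$ (conjectured: $0.8434$)\\
Deng~\cite{Deng26} & $0.8333$\\
This paper & $0.85$\\
\midrule
Upper bound under UGC~\cite{BHPZ26} & $0.8734$\\
\bottomrule
\end{tabular}
\caption{Approximation ratios for MAX SAT.}\label{T-history}
\end{table}

\subsection{Our results}

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that, given any weighted MAX SAT instance, finds an assignment whose expected weight is at least $0.85$ times the optimum.
\end{theorem}

\begin{corollary}\label{cor:main}
We have $\alpha_K>0.85$ for every set $K$ of clause lengths. With the upper bound of~\cite{BHPZ26}, the integrality ratio for MAX SAT lies between $0.85$ and $0.8734$.
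\end{corollary}

We bound the $k$-dimensional integral directly, without identifying the worst configuration. First, we dualize the Bou\'e--Dupuis formula~\cite{BD98}. This turns any choice of one test variable per literal into a bound on the \emph{logarithm} of the integral that involves only pairs of literals. Second, we choose test variables for which the mixed terms of this bound cancel. What remains is controlled by the spanning tree constraints of the relaxation. The clause then enters only through four numbers: its length, its SDP value, the sum of its marginals and the sum of their squares.

\subsection{Organization of the paper}

Section~\ref{S-SDP} presents the relaxation and the algorithm. Section~\ref{S-short} treats clauses of length 1 and~2. Section~\ref{S-bound} develops the general bound, and Section~\ref{S-long} applies it to all longer clauses. Appendix~\ref{A} proves the one-variable estimates used in Section~\ref{S-bound}.

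\section{The SDP relaxation and the rounding procedure}\label{S-SDP}

We may assume that the literals of each clause belong to distinct variables. There is a unit vector $\bv_0$ standing for false and a unit vector $\bv_x$ for each variable~$x$, with $\bv_{\neg x}=-\bv_x$. For literals $a,b$ let
\[
p_a=\frac{1-\bv_0\cdot\bv_a}{2}\;,\qquad
t_{ab}=\frac{(\bv_0-\bv_a)\cdot(\bv_0-\bv_b)}{4}\;,\qquad
\bu_a=\frac{\bv_a-(\bv_0\cdot\bv_a)\bv_0}{2}\;.
\]
In an integral solution, $p_a$ indicates that $a$ is true and $t_{ab}$ that both $a$ and $b$ are true. Note that $\bu_a\cdot\bu_b=t_{ab}-p_ap_b$ and $t_{aa}=p_a$.

\begin{figure}[t]
\[
\boxed{
\begin{aligned}
\max\quad&\sum_C w_Cz_C\\
\text{s.t.}\quad&\|\bv_0\|=\|\bv_a\|=1\;,\quad t_{ab}\ge0 &&\text{for all literals }a,b\\
&0\le z_C\le1 &&\text{for every clause }C\\
&z_C\le\sum_{a\in C}p_a-\sum_{ab\in\mathcal T}t_{ab} &&\text{for every spanning tree $\mathcal T$ on the literals of $C$}
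\end{aligned}}
\]
\caption{The spanning tree relaxation of MAX SAT.}\label{F-SDP}
\end{figure}

We use the relaxation in Figure~\ref{F-SDP}. The tree constraints are the inequalities of Hunter~\cite{Hun76} and Worsley~\cite{W82}, and they are also used in~\cite{Deng26}. For a Boolean assignment, their right-hand side counts the components of the forest induced by the true literals, so they are valid. By averaging over local distributions, every solution of the basic SDP gives a solution of this relaxation with the same value. The constraints can be separated by computing maximum spanning trees. Hence the relaxation can be solved to any fixed relative accuracy in polynomial time, even for unbounded clause lengths. The constraints $t_{ab}\ge0$, applied with all signs, give
\[
\max\{0,\,p_a+p_b-1\}\le t_{ab}\le\min\{p_a,p_b\}\;.
\]

\paragraph{The rounding procedure.} Let $\kappa=2.38$ and $\tau=\sqrt{7.5}$. Choose a standard Gaussian vector~$\bg$ and, independently, a standard Gaussian number $\xi_x$ for each variable. Set $x$ to true if and only if
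\[
\kappa\left(p_x-\tfrac12\right)+\tau\,\bg\cdot\bu_x+\xi_x\;>\;0\;.
\]
This rule combines the threshold rounding of Lewin, Livnat and Zwick~\cite{LLZ02} with the independent Gaussian noise of outward rotations~\cite{Z99}. With $\xi_{\neg x}=-\xi_x$, it applies to negated literals as well. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} follow from the next statement by linearity of expectation.

\begin{theorem}\label{thm:clause}
Let $\alpha=0.8501$. For every feasible solution, each clause $C$ is satisfied with probability at least $\alpha z_C$.
\end{theorem}

Fix a clause with literals $1,\dots,k$ and value $z=z_C>0$. Let $f$ be the probability that it is \emph{not} satisfied, and let
\[
P=\sum_ip_i\;,\qquad Q=\sum_ip_i^2\;,\qquad s_i=\sqrt{p_i(1-p_i)}\;,\qquad \Sigma_{ij}=t_{ij}-p_ip_j\;.
\]
Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Put $m(p)=\kappa(p-\frac12)$ and $\ell(x)=-\ln\Phi(-x)$. Then
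\begin{equation}\label{eq:f}
f=\Exp\exp\Bigl(-\sum_i\ell\bigl(m(p_i)+\tau\,\bg\cdot\bu_i\bigr)\Bigr)\;.
\end{equation}
We use the classical facts that $\ell'(x)=\varphi(x)/\Phi(-x)$ is convex and that $\ell''=\ell'\cdot(\ell'-x)$ lies in $(0,1)$; see~\cite{S53}.

\section{Clauses of length 1 and 2}\label{S-short}

Let $\sigma(p)^2=1+\tau^2p(1-p)$ and $r(p)=m(p)/\sigma(p)$. A literal with marginal $p$ is true with probability $q(p)=\Phi(r(p))$. Let $e(p)=q(p)-\alpha p$, and note that $e(p)+e(1-p)=1-\alpha$.

\begin{lemma}\label{L-unit}
The function $q$ is concave on $[0,\frac12]$ and convex on $[\frac12,1]$, and $e\ge0$ on $[0,1]$. In particular, Theorem~\ref{thm:clause} holds for $k=1$.
\end{lemma}

\begin{proof}
We have $r'=\kappa(1+\tau^2/4)/\sigma^3$ and
\[
q''=\varphi(r)\,r'\,\sigma^{-4}\left(p-\tfrac12\right)\bigl(3\tau^2\sigma^2-\kappa^2(1+\tau^2/4)\bigr)\;.
\]
The last factor is at least $22.5-16.3>0$, which gives the first claim. Concavity gives $q(p)\ge p$ on $[0,\frac12]$. The tangent at $\frac12$ has slope above $0.559$, so it exceeds $\alpha p$ on $[\frac12,\frac34]$. The tangent at $0.86$, where $q=0.7327\ldots$ and $q'=0.857\ldots$, exceeds $\alpha p$ on $[\frac34,1]$.
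\end{proof}

We will need the function $S(p)=\sigma^2\exp(r^2)$. It equals $\sigma^2\exp(c/\sigma^2-\kappa^2/\tau^2)$, where $c=\kappa^2(\frac14+\tau^{-2})=2.171\ldots$. This expression decreases in $\sigma^2$ up to $\sigma^2=c$ and increases afterwards. Thus
\begin{equation}\label{eq:S}
S\ge2.773\ \text{ on }[0,1]\;,\qquad S\le4.122\ \text{ on }[0,0.05]\;,\qquad S\le3.161\ \text{ on }[0.05,0.1]\;.
\end{equation}
For $u+v\le1$, let $J(u,v)$ be the probability that two literals with marginals $u,v$ and $t_{12}=0$ are both set to true.

\begin{lemma}\label{L-mono}
If $u\le v\le1-u$, then $J(u,v)\le J(u,1-u)$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(v)$. Then $J$ is the measure of the positive quadrant under a Gaussian with means $m(u),m(v)$, variances $\sigma(u)^2,\sigma^2$ and covariance $-\tau^2uv$. Let subscripts denote derivatives with respect to the means. Conditioned on the second coordinate being $0$, the first has variance $1+\tau^2u\rho$ and mean $-\mu$, where
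\[
\rho=1-u-\frac{\tau^2uv^2}{\sigma^2}=\frac{1-u+\tau^2v(1-u-v)}{\sigma^2}\;,\qquad
\mu=\frac\kappa2\Bigl(\rho-\frac u{\sigma^2}\Bigr)\in[0,1.19]\;.
\]
With $x=(1+\tau^2u\rho)^{-1/2}\le1$ we get $J_2=\sigma^{-1}\varphi(r(v))\Phi(-\mu x)$. Differentiating in the means gives
\[
J_{12}=x\,\ell'(\mu x)\,J_2\;,\qquad \sigma^2J_{22}=-m(v)J_2+\tau^2uv\,J_{12}\;.
\]
By the heat equation for the Gaussian density,
\[
\frac{\partial J}{\partial v}=\kappa J_2+\tau^2\left(\tfrac12-v\right)J_{22}-\tau^2uJ_{12}
=\frac{J_2}{\sigma^2}\Bigl(\kappa\bigl(1+\tfrac{\tau^2}4\bigr)-\bigl(1+\tfrac{\tau^2v}2\bigr)A\Bigr)\;,
\]
where $A=\tau^2ux\,\ell'(\mu x)$. As $\kappa(1+\tau^2/4)>6.84$ and $v\le1-u$, it suffices to show that $(4.75-3.75u)A\le6.84$.

By convexity, $\ell'(y)\le0.8+0.75y$ on $[0,1.2]$, since $\ell'(0)<0.8$ and $\ell'(1.2)<1.69$. Using also $\sigma^2\le2.875$ and $\tau^2u\rho x^2=1-x^2$, we get
\begin{equation}\label{eq:A}
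A\le6ux+0.9(1-x^2)-2.34u^2x^2\;.
\end{equation}
In particular $A\le0.9+10u^2$. The function $(4.75-3.75u)(0.9+10u^2)$ is convex on $[0,0.3]$ and at most $6.525$ at both ends, which settles $u\le0.3$.

Now let $0.3\le u\le0.5$. Since $\rho$ decreases in $v$, we have $\rho\ge(1-u)/\sigma(u)^2$, and hence $x\le0.788$. The right-hand side of \eqref{eq:A} increases in $x$ on $[0,0.788]$, so
\[
A\le0.342+4.728u-1.453u^2\le2.343-3.275\varepsilon\;,\qquad\varepsilon=\tfrac12-u\;.
\]
Finally, $(2.875+3.75\varepsilon)(2.343-3.275\varepsilon)\le6.74$ for $\varepsilon\ge0$.
\end{proof}

\begin{lemma}\label{L-J}
If $u+v\le1$, then $J(u,v)\le\min\{1-\alpha,\;e(u)+e(v)\}$.
\end{lemma}

\begin{proof}
Assume that $u\le v$. By Lemma~\ref{L-mono}, $J(u,v)\le I:=\Exp[\Phi(X)\Phi(-X)]$, where $X$ is Gaussian with mean $m(u)$ and variance $\tau^2u(1-u)$. Below, $q,r,\sigma$ and $S$ are evaluated at~$u$.

Suppose that $u\le0.1$. The first Hermite coefficient of $\Phi(X)$ gives $\operatorname{Var}\Phi(X)\ge\tau^2u(1-u)/(2\pi S)$. We have $q(0)>0.1170$, $q(0.05)>0.17887$ and $q(0.1)>0.23098$. We now use concavity, the AM--GM inequality and~\eqref{eq:S}.
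\begin{itemize}
\item On $[0,0.05]$ we have $q\ge0.117+1.237u$, so $q^2\ge0.578u$. The variance is at least $0.275u$.
\item On $[0.05,0.1]$ we have $q\ge0.1267+1.042u$, so $q^2\ge0.528u$. The variance is at least $0.339u$.
\end{itemize}
In both cases $I=q-q^2-\operatorname{Var}\Phi(X)\le e(u)$. This suffices, since $0\le e\le1-\alpha$.

Suppose that $u\ge0.1$. Integrating the bivariate normal density over the correlation gives
\[
I=\int_{1-\sigma^{-2}}^1\frac{\exp(-r^2/(1+y))}{2\pi\sqrt{1-y^2}}\,dy
\le\frac{\exp(-r^2/2)}{\pi}\arcsin\frac1{\sqrt2\,\sigma}
\le\frac{1.06}{\pi\sqrt{2S}}<0.144<1-\alpha\;.
\]
Here we used $\sigma^2\ge1.675$ and the monotonicity of $\arcsin(y)/y$. Recall that $e$ is concave on $[0,\frac12]$, with $e(0.1)>0.145$ and $e(\frac12)=(1-\alpha)/2$. If $v\le\frac12$, then $e(u)+e(v)\ge1-\alpha$. Otherwise $0.1\le u\le1-v\le\frac12$, so $e(u)\ge\min\{e(0.1),e(1-v)\}$, and hence $e(u)+e(v)\ge0.145$.
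\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clause} for $k=2$]
As $z\le P-t_{12}$, it is enough to show that $f+\alpha(P-t_{12})\le1$. For fixed marginals, $\partial f/\partial t_{12}$ is $\tau^2$ times the joint density at the origin of the two thresholded Gaussians. Their conditional variances are at least~$1$, so $\partial f/\partial t_{12}\le\tau^2/(2\pi\sqrt{S(p_1)})<0.72<\alpha$. We may therefore assume that $t_{12}=\max\{0,P-1\}$. If $P\ge1$, then $f=J(1-p_1,1-p_2)\le1-\alpha$. If $P\le1$, then $1-f=q(p_1)+q(p_2)-J(p_1,p_2)\ge\alpha P$.
\end{proof}

\section{A bound for clauses of arbitrary length}\label{S-bound}

\subsection{A martingale inequality}

Let $(W_t)_{0\le t\le1}$ be a standard Brownian motion with $W_1=\bg$ and natural filtration $(\mathcal F_t)$. For $H>0$ let $\ell^*(H)=\sup_x(Hx-\ell(x))$. The next lemma is a weak dual of the Bou\'e--Dupuis formula~\cite{BD98,Leh13}. A similar passage from a control problem to a supremum over martingales was used by Mourrat~\cite{M23} for the Parisi formula.

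\begin{lemma}\label{L-dual}
Let $H_1,\dots,H_k$ be bounded positive $\mathcal F_1$-measurable random variables, and let $H_i(t)=\Exp[H_i\mid\mathcal F_t]$. Then
\[
-\ln f\;\ge\;\sum_i\Exp\Bigl[H_i\bigl(m(p_i)+\tau\,\bu_i\cdot W_1\bigr)-\ell^*(H_i)\Bigr]
-\frac{\tau^2}2\sum_{i,j}\Sigma_{ij}\int_0^1\Exp[H_i(t)H_j(t)]\,dt\;.
\]
\end{lemma}

\begin{proof}
Let $V(1,y)=\sum_i\ell(m(p_i)+\tau\,\bu_i\cdot y)$ and $V(t,y)=-\ln\Exp\exp(-V(1,y+W_{1-t}))$. By~\eqref{eq:f}, $V(0,0)=-\ln f$. We also have $\partial_tV+\frac12\Delta V=\frac12\|\nabla V\|^2$. The Hessian of $V(t,\cdot)$ is positive semidefinite by Pr\'ekopa's theorem. It is an average of Hessians of $V(1,\cdot)$ minus a covariance matrix, so it is bounded. Hence the equation $dZ_t=dW_t+\bm b_t\,dt$, with $\bm b_t=-\nabla V(t,Z_t)$ and $Z_0=0$, has an adapted square-integrable solution. It\^o's formula gives
\[
-\ln f=\Exp\Bigl[V(1,Z_1)+\frac12\int_0^1\|\bm b_t\|^2dt\Bigr]\;.
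\]
Apply $\ell(x)\ge H_ix-\ell^*(H_i)$ to the $i$-th term of $V(1,Z_1)$, and write $Z_1=W_1+\int_0^1\bm b_t\,dt$. Since $\bm b_t$ is $\mathcal F_t$-measurable, the terms that involve it add up to
\[
\int_0^1\Exp\Bigl[\tau\sum_iH_i(t)\,\bu_i\cdot\bm b_t+\frac12\|\bm b_t\|^2\Bigr]dt
\;\ge\;-\frac{\tau^2}2\int_0^1\Exp\Bigl\|\sum_iH_i(t)\bu_i\Bigr\|^2dt\;.\qedhere
\]
\end{proof}

\subsection{The test variables}

For $0\le\beta\le1$, let $L_\beta$ be the density of the Gaussian law $N(\sqrt\beta,\,1-0.4\beta)$ with respect to $N(0,1)$. It is bounded and positive. For a standard Gaussian $X$ we have $\Exp L_\beta(X)=1$ and $\Exp[XL_\beta(X)]=\sqrt\beta$. For $\gamma=1+c>1$, a Gaussian integration gives
\begin{equation}\label{eq:M}
M_\gamma(\beta):=\Exp L_\beta(X)^\gamma=(1-0.4\beta)^{-c/2}(1+0.4c\beta)^{-1/2}\exp\frac{\gamma c\beta}{2(1+0.4c\beta)}\;.
\end{equation}
Given parameters $h$ and $B$, let
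\[
n(p)=p+h\;,\qquad\beta(p)=\frac{B^2p(1-p)}{n(p)^2}\le\frac{B^2}{4h(1+h)}\;.
\]
We use two \emph{families} of test variables:
\[
\text{Family I: } h=\tfrac25,\ B^2=1.17\;;\qquad\qquad\text{Family II: } h=\tfrac14,\ B^2=1.11\;.
\]
The following estimates are proved in Appendix~\ref{A}.

\begin{lemma}\label{L-conj}
For every $H>0$ we have $\ell^*(H)\le-3.37H+2.68H^{4/3}+0.037H^3$.
\end{lemma}

\begin{lemma}\label{L-moments}
Let $p\in[0,1]$, $n=n(p)$ and $\beta=\beta(p)$. In both families,
\begin{equation}\label{eq:energy}
n^2\Bigl(\tfrac25\beta+\tfrac14\bigl(M_2(\beta)-1-\beta\bigr)\Bigr)\le\tfrac12\,p(1-p)\;.
\end{equation}
Moreover,
\[
\begin{array}{lll}
\text{Family I:}& n^{4/3}M_{4/3}(\beta)\le0.3198+1.2468p\;,& n^3M_3(\beta)\le0.064+3.57p\;,\\[3pt]
\text{Family II:}& n^{4/3}M_{4/3}(\beta)\le0.2079+1.0675p+0.072p^2\;,& n^3M_3(\beta)\le2.13n\;.
\end{array}
\]
\end{lemma}

Write $n_i=n(p_i)$ and $\beta_i=\beta(p_i)$, and define $G$, $T$ and $U$ as follows:
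\[
\begin{array}{c|ccc}
&G&T&U\\\hline
\text{I}&0.872k+6.034P-0.522Q&0.8571k+3.3415P&0.0024k+0.1321P\\
\text{II}&0.545k+5.602P-0.447Q&0.5572k+2.8609P+0.193Q&0.0789(P+k/4)
\end{array}
\]

\begin{lemma}\label{L-test}
For either family and every $\lambda>0$,
\[
-\ln f\;\ge\;\lambda G-\lambda^{4/3}T-\lambda^3U-3.75\lambda^2\sum_{i,j}\Bigl(n_in_j\Sigma_{ij}+\tfrac12\Sigma_{ij}^2\Bigr)\;.
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{L-dual} with
\[
H_i=\lambda n_iL_{\beta_i}(X_i)\;,\qquad X_i=\sqrt{\tfrac32}\int_0^1t^{1/4}\,\frac{\bu_i}{s_i}\cdot dW_t\;.
\]
If $s_i=0$, we take $H_i=\lambda n_i$; in this case $\Sigma_{ij}=0$ for all $j$. Otherwise $X_i$ is a standard Gaussian whose covariance with $\bu_i\cdot W_1$ is $\sqrt{0.96}\,s_i$. Hence $\tau\,\Exp[H_i\,\bu_i\cdot W_1]=\lambda\sqrt{7.2}\,Bs_i^2$. By Lemma~\ref{L-conj}, the $i$-th term of the first sum in Lemma~\ref{L-dual} is at least
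\[
\lambda\bigl(n_i(2.18+2.38p_i)+\sqrt{7.2}\,Bs_i^2\bigr)-2.68(\lambda n_i)^{4/3}M_{4/3}(\beta_i)-0.037(\lambda n_i)^3M_3(\beta_i)\;.
\]
The number $\sqrt{7.2}\,B$ is at least $2.902$ in Family I and $2.827$ in Family II. By Lemma~\ref{L-moments}, these terms add up to at least $\lambda G-\lambda^{4/3}T-\lambda^3U$.

For the second sum, let $a_{i,0},a_{i,1},\dots$ be the coefficients of $L_{\beta_i}$ in the orthonormal Hermite basis. Then $a_{i,0}=1$, $a_{i,1}^2=\beta_i$ and $\sum_da_{i,d}^2=M_2(\beta_i)$. Let $\rho=\Sigma_{ij}/(s_is_j)\in[-1,1]$. Up to time~$t$, the integrals defining $X_i$ and $X_j$ have covariance $\rho t^{3/2}$, so
\[
\Exp[H_i(t)H_j(t)]=\lambda^2n_in_j\sum_{d\ge0}a_{i,d}\,a_{j,d}\,(\rho t^{3/2})^d\;.
\]
By \eqref{eq:energy}, $n_i^2\sum_{d\ge1}a_{i,d}^2/(1+\frac32d)\le\frac12s_i^2$. Using $|\rho|^{d+1}\le\rho^2$ and Cauchy--Schwarz, we get
\[
\Sigma_{ij}\int_0^1\Exp[H_i(t)H_j(t)]\,dt
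=\lambda^2n_in_j\Bigl(\Sigma_{ij}+s_is_j\sum_{d\ge1}\frac{a_{i,d}\,a_{j,d}\,\rho^{d+1}}{1+\frac32d}\Bigr)
\le\lambda^2\Bigl(n_in_j\Sigma_{ij}+\tfrac12\Sigma_{ij}^2\Bigr)\;.\qedhere
\]
\end{proof}

\subsection{Using the spanning tree constraints}

The constant $\frac12$ in \eqref{eq:energy} was chosen because of the identity
\begin{equation}\label{eq:cancel}
p_ip_j\Sigma_{ij}+\tfrac12\Sigma_{ij}^2=\tfrac12\bigl(t_{ij}^2-p_i^2p_j^2\bigr)\;,
\end{equation}
in which the mixed term $p_ip_jt_{ij}$ has disappeared. For $D\ge0$ let
\[
\Gamma(D)=h^2(P-P^2+kD)+2h(Q-PQ+PD)+\tfrac12(Q-Q^2+D^2)+D\cdot R\;,
\]
where $R=\max\{D/4,\;D/2-h^2\}$ in Family I and $R=Q/(2P)$ in Family II.

\begin{lemma}\label{L-tree}
If $k\ge3$, then $\sum_{i,j}\bigl(n_in_j\Sigma_{ij}+\frac12\Sigma_{ij}^2\bigr)\le\Gamma(P-z)$ in both families.
\end{lemma}

\begin{proof}
Let $D=P-z$. By \eqref{eq:cancel}, the sum equals $h^2(P-P^2)+2h(Q-PQ)+\frac12(Q-Q^2)+Y$, where
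\[
Y=\sum_{i\ne j}\Bigl((h^2+2hp_i)\,t_{ij}+\tfrac12t_{ij}^2\Bigr)
=\int_0^1\sum_{i\ne j:\;t_{ij}>y}(h^2+2hp_i+y)\,dy\;.
\]
Order the literals so that $p_1\ge\dots\ge p_k$, and let $P_a=p_1+\dots+p_a$. Consider the graph on the literals with edges $\{ij:t_{ij}>y\}$. Let $N(y)$ be $k$ minus its number of components. The function $N$ is non-increasing. By Kruskal's algorithm, $\int_0^1N$ is the maximum $t$-weight of a spanning tree, which is at most~$D$. Let $d_a$ be the length of the interval on which $N=a$, for $1\le a\le k-1$. Then $\sum_aad_a\le D$.

When $N(y)=a$, every component has at most $a+1$ vertices. A component $Z$ contributes at most $(|Z|-1)\sum_{i\in Z}(h^2+2hp_i+y)$ to the integrand, and the numbers $|Z|-1$ add up to~$a$. Hence the integrand is at most $a\bigl((a+1)(h^2+y)+2hP_{a+1}\bigr)$. Next,
\[
\int_0^1yN(N+1)\,dy=\sum_{j\ge1}j\Bigl(\sum_{a\ge j}d_a\Bigr)^2
=\sum_{a,b}\binom{\min\{a,b\}+1}2d_ad_b
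\le\frac12\Bigl(\sum_aad_a\Bigr)^2+\frac12\sum_aad_a^2\;,
\]
as the binomial coefficient is at most $ab/2$ when $a\ne b$. Therefore
\[
Y\le\tfrac12D^2+\sum_aad_a\Bigl[h^2(a+1)+2hP_{a+1}+\tfrac12d_a\Bigr]\;.
\]
It remains to bound each bracket by $h^2k+2hP+R$.

For Family I, use $d_a\le D/a$. The function $h^2(a+1)+D/(2a)$ is convex in $a$. Since $k\ge3$, it is at most $h^2k+D/2-h^2$ at $a=1$ and at most $h^2k+D/4$ at $a=k-1$.

For Family II, note that $N(y)=a$ forces at least $a+1$ literals to have $p_i>y$. Thus $d_a\le p_{a+1}$. As $p_{a+1}P_{a+1}\le Q$ and $p_{a+1}\le P/2$, we have $p_{a+1}\le Q/P+\frac12(P-P_{a+1})$. The bound follows because $2h\ge\frac14$.
\end{proof}

Combining Lemmas~\ref{L-test} and~\ref{L-tree} gives the bound that we need.

\begin{corollary}\label{C-master}
Let $F(\lambda,D)=\lambda G-\lambda^{4/3}T-\lambda^3U-3.75\lambda^2\Gamma(D)$. If $k\ge3$, then $-\ln f\ge F(\lambda,P-z)$ for either family and every $\lambda>0$.
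\end{corollary}

\section{Clauses of length at least 3}\label{S-long}

Let $\psi(z)=-\ln(1-\alpha z)$. We have to show that $-\ln f\ge\psi(z)$. Note that $\psi(1)<1.898$. The value $z$ is at most $z_0=\min\{P,1\}$. Let $D_0=P-z_0$. We choose the family and $\lambda$ according to $P$ alone:
\[
\begin{array}{c|cccc}
P&(0,\,1.15]&(1.15,\,1.35]&(1.35,\,1.5]&(1.5,\,\infty)\\\hline
\text{Family}&\text{I}&\text{I}&\text{I}&\text{II}\\
\lambda&0.92^3&0.85^3&0.79^3&0.95^3/P
\end{array}
\]
In the next three subsections we prove that, with these choices,
\begin{equation}\label{eq:goal}
F(\lambda,D_0)\ge\psi(z_0)\;.
\end{equation}
In Section~\ref{S-scale} we pass from $z_0$ to $z$ by decreasing $\lambda$.

\subsection{The case $P\le1$}

Here $D_0=0$ and $Q\le P^2$. The coefficient of $k$ in $F$ is $0.06386\ldots>0$, so $k\ge3$ gives
\begin{equation}\label{eq:small}
F(\lambda,0)\ge0.1915+1.8785P+0.3638P^2-(3.3625-1.819P)Q+1.1369Q^2\;.
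\end{equation}
The minimum of the right-hand side over all real $Q$ is a concave function of $P$. It exceeds $1.44$ at $P=0.88$ and $1.909$ at $P=1$. As $\psi$ is convex and $\psi(0.88)<1.37869$, this proves \eqref{eq:goal} for $P\ge0.88$.

For $P\le0.88$, the right-hand side of \eqref{eq:small} decreases in $Q$ on $[0,P^2]$, so we may put $Q=P^2$. The Taylor coefficients of $\psi$ are positive. Bounding the tail by its value at $0.88$ gives
\[
\psi(P)\le0.8501P+0.3614P^2+0.2048P^3+0.3523P^4\;.
\]
Therefore
\begin{align*}
F(\lambda,0)-\psi(P)&\ge0.1915+1.0284P-3.3601P^2+1.6142P^3+0.7846P^4\\
&\ge(P-0.74)^2(0.7846P^2+2.7754P+0.3178)+0.0174-0.0211P\;.
\end{align*}
This is positive for $P\le0.74$. For $P=0.74+y$ with $y>0$, it is at least $2.8y^2-0.0211y+0.0017>0$.

\subsection{The case $1<P\le1.5$}

Now $D_0=P-1$ and $R=D_0/4$. We have $F(\lambda,D_0)=ak+c_0-c_1Q+c_2Q^2$, where $c_2=1.875\lambda^2$ and
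\begin{align*}
a&=0.872\lambda-0.8571\lambda^{4/3}-0.0024\lambda^3-0.6\lambda^2D_0\;,\\
c_0&=(6.034\lambda-3.3415\lambda^{4/3}-0.1321\lambda^3)P-3.75\lambda^2(0.64PD_0+0.75D_0^2)\;,\\
c_1&=0.522\lambda+3.75\lambda^2(0.5-0.8D_0)\;.
\end{align*}
For fixed $\lambda$, $k$ and $Q$, this is a concave function of $P$. It suffices to check the endpoints of each interval, which is done in Table~\ref{T-I}. In all rows $a>0$. In the first four rows we take $k=3$ and minimize over all real~$Q$. In the last two rows there are two possibilities. If $k\ge4$, we take $k=4$ and minimize over all real $Q$. If $k=3$, we minimize over $Q\ge0.6$, which is justified by $Q\ge P^2/3$. All the minima exceed $1.9>\psi(1)$.

\begin{table}[t]
\centering
\begin{tabular}{ccccccc}
\toprule
$\lambda^{1/3}$&$P$&$a$&$c_0$&$c_1$&$c_2$&Lower bound\\
\midrule
0.92&1&0.06386&2.24240&1.54339&1.13692&1.910\\
0.92&1.15&0.00929&2.28936&1.27053&1.13692&1.962\\
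0.85&1.15&0.05361&2.04036&0.85801&0.70716&1.940\\
0.85&1.35&0.00835&2.04889&0.63172&0.70716&1.932\\
0.79&1.35&0.04475&1.87841&0.45791&0.45579&1.901\\
0.79&1.5&0.02287&1.87799&0.34852&0.45579&1.901\\
\bottomrule
\end{tabular}
\caption{Family I. The coefficients are rounded for display.}\label{T-I}
\end{table}

\subsection{The case $P>1.5$}

Let $\omega=0.95^3$, $x=1/P$, $y=1-x$, $v=x^{1/3}$ and $\theta=Q/P\in(0,1]$. Substituting $\lambda=\omega x$ gives
\begin{equation}\label{eq:large}
F(\lambda,D_0)=a\,\frac kP+c_0+c_1\theta+c_2\theta^2\;,
\end{equation}
where $c_2=1.875\omega^2=1.37829\ldots$ and
\begin{align*}
a&=0.545\omega-0.5572\omega^{4/3}v-3.75\omega^2y/16-0.0789\omega^3x^2/4\;,\\
c_0&=5.602\omega-2.8609\omega^{4/3}v-3.75\omega^2(7y/16+y^2/2)-0.0789\omega^3x^2\;,\\
c_1&=-0.447\omega-0.193\omega^{4/3}v-1.875\omega^2(1-y-y^2)\;.
\end{align*}
Fix the numbers $k/P$ and $\theta$, and view \eqref{eq:large} as a function of $(x,v)$. It is concave, and it decreases in~$v$. The polygonal line through the points $(x,v)$ of Table~\ref{T-II} lies above the graph of $x^{1/3}$. Indeed, its seven segments lie above the tangents $\frac23w+x/(3w^2)$ with $w=0.4,\,0.56,\,0.64,\,0.7,\,0.75,\,0.8,\,0.86$, respectively. So it suffices to check these eight points.

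At each of them $a>0$. By Cauchy--Schwarz, $k/P\ge1/\theta\ge2b-b^2\theta$ for every real $b$. Minimizing over $\theta$, we find that \eqref{eq:large} is at least
\[
c_0+2ab-\frac{(ab^2-c_1)^2}{4c_2}\;.
\]
With the values of $b$ in Table~\ref{T-II}, this always exceeds $1.9$. The proof of \eqref{eq:goal} is complete.

\begin{table}[t]
\centering
\begin{tabular}{ccccrcc}
\toprule
$x$&$v$&$a$&$c_0$&$c_1\quad$&$b$&Lower bound\\
\midrule
0&0.2670&0.17381&1.59654&$0.95308$&3&2.571\\
0.12&0.5170&0.08084&1.46893&$0.43744$&4&1.982\\
0.22&0.6072&0.05671&1.60645&$0.05663$&4&1.928\\
0.30&0.6709&0.04107&1.71562&$-0.22684$&3.5&1.906\\
0.38&0.7252&0.02953&1.82841&$-0.49118$&3.5&1.903\\
0.47&0.7786&0.01985&1.95137&$-0.76628$&3&1.908\\
0.57&0.8303&0.01232&2.07864&$-1.04455$&2.5&1.912\\
$2/3$&0.8738&0.00775&2.18962&$-1.28633$&2&1.905\\
\bottomrule
\end{tabular}
\caption{Family II. The coefficients are rounded for display.}\label{T-II}
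\end{table}

\subsection{Smaller SDP values}\label{S-scale}

Let $\Delta=z_0-z$, and put
\[
A=\tfrac13\lambda^{4/3}T\;,\qquad\delta=3.75\lambda^2\bigl(\Gamma(D_0+\Delta)-\Gamma(D_0)\bigr)\;,\qquad\eta=\frac A{A+\delta}\in(0,1]\;.
\]
We first note that $\Gamma(D_0)\ge0$. This is clear when $P\le1$. When $P>1$, the first two terms of $\Gamma(D_0)$ are $h^2D_0(k-P)\ge0$ and $2hD_0(P-Q)\ge0$. In Family I the rest is $\frac12(Q-Q^2)+\frac34D_0^2$, which is nonnegative because $Q\le1+D_0^2\le\frac54$. In Family II the rest is $\frac12(1-\theta)(D_0^2+\theta P^2)\ge0$.

Since $\eta^{4/3}\le\eta-\frac13\eta(1-\eta)$, Corollary~\ref{C-master} and \eqref{eq:goal} now give
\[
-\ln f\ge F(\eta\lambda,D_0+\Delta)\ge\eta F(\lambda,D_0)+\eta(1-\eta)A-\eta^2\delta=\eta F(\lambda,D_0)\ge\frac{\psi(z_0)}{1+\delta/A}\;.
\]
It remains to show that $1+\delta/A\le\psi(z_0)/\psi(z)$. We have $(\ln\psi)'=\alpha\exp(\psi)/\psi\ge\alpha\exp(1)>2.31$, so
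\begin{equation}\label{eq:ratio1}
\psi(z_0)/\psi(z)\ge1+2.31\Delta+2.66\Delta^2\;.
\end{equation}
Also, $1/\psi$ is convex on $(0,1]$, as $\psi''=(\psi')^2$ and $\psi<2$. Its tangent at $1$ gives $\psi(1)/\psi(z)\ge1+2.98(1-z)$. Averaging this with \eqref{eq:ratio1}, with weights $0.36$ and $0.64$, we get for $z_0=1$ that
\begin{equation}\label{eq:ratio2}
\psi(z_0)/\psi(z)\ge1+2.55\Delta+1.7\Delta^2\;.
\end{equation}

In Family I we have $\frac12D^2+DR=\frac34D^2+\frac14D\max\{0,D-0.64\}$ and $D_0\le\frac12$. Hence
\[
\frac\delta A\le11.25\lambda^{2/3}\cdot\frac{(0.16k+0.8P+1.75D_0)\Delta+\Delta^2}{0.8571k+3.3415P}\;.
\]
For $P\le1$ we use $k\ge3$ and $\Delta\le P$ to get
\[
T\cdot(2.31\Delta+2.66\Delta^2-\delta/A)\ge1.36\Delta-(2.69-8.88P)\Delta^2\ge0\;,
\]
so \eqref{eq:ratio1} suffices. For $P>1$, the coefficient of $\Delta^2$ is at most $1.62$. On each interval, the coefficient of $\Delta$ decreases in $k$ and increases in $P$. For $k=3$ and $P=1.15,\,1.35,\,1.5$ it is below $2.47,\,2.50,\,2.37$, respectively. So \eqref{eq:ratio2} suffices.

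In Family II, using $0\le\theta\le1$, we get
\[
\frac\delta A\le\frac{10.16}{P^{2/3}}\cdot\frac{(k/16+1.5P-0.5)\Delta+\Delta^2/2}{0.5572k+2.8609P}\;.
\]
Both coefficients are largest at $k=3$, and they then decrease in $P$ for $P\ge1.5$. At $P=1.5$ they are below $2.53$ and $0.66$, so \eqref{eq:ratio2} suffices again. This completes the proof of Theorem~\ref{thm:clause}.\qed

\section{Concluding remarks}

The gap between the known bounds for MAX SAT is now less than $0.024$, but we have not determined the optimal ratio. Our constants were chosen to keep the verification short. Lemma~\ref{L-dual} allows arbitrary test variables, and a computer search over them, and over the function $m$, may well give a better ratio. It remains open whether $\frac78$ can be achieved on satisfiable instances with clauses of all lengths.

\appendix

\section{The one-variable estimates}\label{A}

We use the following standard fact. If $E''\le c$ on an interval of length $d$, where $c\ge0$, then on this interval $E$ is at least the smaller of its two endpoint values minus $cd^2/8$.

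\subsection{Proof of Lemma~\ref{L-conj}}

Let $E(H)=-3.37H+2.68H^{4/3}+0.037H^3-\ell^*(H)$. Parametrize $H=\ell'(x)$, so that $\ell^*(H)=Hx-\ell(x)$ and $(\ell^*)'(H)=x$. For $x\le-3.5$ we have $\ell^*(H)\le-3.5H$, so $E\ge0$. For $x\ge4$ we have $H\ge4.22$ and $x\le H$, so $E'\ge2.4-H+0.111H^2>0$. It remains to treat $-3.5\le x\le4$. We have
\[
H\,E''(H)=E_1(x)-E_2(x)\;,\qquad E_1=\tfrac49\cdot2.68H^{1/3}+0.222H^2\;,\qquad E_2=\frac1{H-x}\;.
\]
Both $E_1$ and $E_2$ increase in $x$, since $0<\ell''<1$. Between two points $x<x'$ with values $H<H'$, the interpolation loss is therefore at most
\[
\max\{0,\,E_1(x')-E_2(x)\}\,\frac{(H'-H)^2}{8H}\;.
\]
Table~\ref{T-conj} shows that this loss never exceeds the value of $E$ at either endpoint.\qed

\begin{table}[ht]
\centering
\begin{tabular}{l|rrrrrrrrr}
\toprule
$x$&$-3.5$&$-3$&$-2.5$&$-2$&$-1.5$&$-1.25$&$-1$&$-0.75$&$-0.5$\\
$10^4E\ge$&5&16&31&37&22&13&7&10&21\\
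$10^4\,\text{loss}\le$&0&0&6&22&4&6&6&7&7\\
\midrule
$x$&$-0.25$&$0$&$0.5$&$1$&$1.5$&$2$&$2.5$&$3$&$4$\\
$10^4E\ge$&40&63&104&122&126&172&355&808&3170\\
$10^4\,\text{loss}\le$&6&52&54&59&69&83&101&799&\\
\bottomrule
\end{tabular}
\caption{Values of $E$, and the loss on the interval to the right of each point.}\label{T-conj}
\end{table}

\subsection{Proof of Lemma~\ref{L-moments}}

We first show that $M_\gamma$ is increasing and convex. Let $g=\ln M_\gamma$, $c=\gamma-1$ and $y=1+0.4c\beta$. By~\eqref{eq:M}, $g'\ge\gamma c/(2y^2)$ and $g''\ge0.08c-0.4\gamma c^2/y^3$. Maximizing the subtracted term over $y>0$, we get
\[
g''+(g')^2\ge c\Bigl(0.08-\gamma c\,\frac{0.4y-\gamma/4}{y^4}\Bigr)\ge c\Bigl(0.08-0.1728\,\frac c{\gamma^2}\Bigr)>0\;.
\]

\paragraph{The second and third moments.} In Family I we have $\beta\le0.523$, $M_2(0.523)\le1.577$ and $M_3(0.523)\le3.211$. In Family II we have $\beta\le0.888$, $M_2(0.888)\le2.061$ and $M_3(0.888)\le5.635$. By convexity and $M_\gamma(0)=1$, in both families $M_2(\beta)-1\le(2/B^2-0.6)\beta$. This is \eqref{eq:energy}. In the same way, in Family I,
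\[
n^3M_3\le n\bigl(n^2+4.95p(1-p)\bigr)=0.064+p\,(2.46+4.17p-3.95p^2)\le0.064+3.57p\;,
\]
and in Family II, $n^2M_3\le n^2+5.8p(1-p)\le2.13$.

\paragraph{The moment of order $\frac43$.} Let $E(p)$ be the claimed upper bound minus $n^{4/3}M_{4/3}(\beta)$. We have $\beta=B^2\bigl(-1+(1+2h)/n-h(1+h)/n^2\bigr)$. Also $M_{4/3}\ge1$, $M_{4/3}''\ge0$ and $0\le M_{4/3}'\le M_{4/3}'(0.888)<0.27$. Differentiating twice in $p$ gives
\[
-\bigl(n^{4/3}M_{4/3}(\beta)\bigr)''\le n^{-2/3}\Bigl(0.18B^2\,\frac{(1+2h)n+h(1+h)}{n^2}-\frac49\Bigr)\;.
\]
The right-hand side decreases in $p$ while it is positive, and it stays negative afterwards. Evaluating it at $p=0,\,0.2,\,0.5$ shows that, in both families, $E''\le5$ on $[0,0.2]$, $E''\le1.1$ on $[0.2,0.5]$ and $E''\le0.25$ on $[0.5,1]$. For the points of Table~\ref{T-moment}, the interpolation loss, in units of $10^{-4}$, is thus at most $63$ on $[0,0.1]$, at most $16$ on $[0.1,0.2]$ and at most $3.5$ on $[0.2,1]$. Hence $E\ge0$.\qed

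\begin{table}[ht]
\centering
\setlength{\tabcolsep}{4pt}
\begin{tabular}{l|rrrrrrrrrrrrrrr}
\toprule
$p$&0&0.1&0.15&0.2&0.25&0.3&0.35&0.4&0.45&0.5&0.6&0.7&0.8&0.9&1\\
\midrule
Family I&250&93&49&23&9&4&5&11&19&27&42&51&48&33&4\\
Family II&503&207&122&67&34&16&7&4&5&7&14&19&21&17&8\\
\bottomrule
\end{tabular}
\caption{Lower bounds on $10^4E(p)$.}\label{T-moment}
\end{table}

\end{document}
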